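\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ptheorem}{Theorem}
\newtheorem*{pcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
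\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fj}{\mathfrak{j}}

\title[Recovering deformations of schemes from algebras]{Recovering Deformations of Schemes from Algebras Defined by Tilting Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Karmazyn turns deformations of a scheme with a tilting bundle into deformations of the endomorphism algebra. We prove that this construction is fully faithful up to inner automorphisms, and we determine its image. This is done for any tilting complex on a Noetherian separated scheme, in any characteristic. For a variety, the image consists of the algebras to which the modules attached to general points lift. For a resolution of an affine variety it consists of the algebras to which the centre lifts, and over a reduced base of characteristic zero these are the ones satisfying a polynomial identity.

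For schemes projective over an affine scheme we obtain an equivalence for algebraic deformations, over both complete and graded bases. We give applications to reconstruction algebras, derived equivalent resolutions and filtered deformations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X_0$ be a scheme with a tilting bundle $T_0$, and let $A_0=\End_{X_0}(T_0)$. Karmazyn \cite[Theorems 3.4 and 5.4]{Kar} showed that a deformation $X$ of $X_0$ gives a deformation of $A_0$, namely the endomorphism algebra of the lift of $T_0$ to $X$. His base is a complete local $\mathbb{C}$-algebra, or a positively graded one in the equivariant case, and $X$ is required to be projective over a flat deformation of an affine scheme.

We call the deformations of $A_0$ that arise in this way \emph{geometric}. Not all deformations are geometric, as the Weyl algebra shows when $X_0$ is the affine plane. This leaves two questions. How much of $X$ does the algebra remember, and how can the geometric deformations be recognised? We answer both, and we allow $T_0$ to be a complex, so that every derived equivalence between $X_0$ and an algebra is covered.

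The closest earlier results compare deformations of $A_0$ with \emph{noncommutative} deformations of $X_0$. Building on work of Lowen and Van den Bergh \cite{LV}, Barmeier and Wang \cite{BW} describe the deformations of the category of quasicoherent sheaves through those of the algebra defined by a tilting bundle, and Kawamata \cite{Kaw} lifts tilting bundles to infinitesimal noncommutative deformations. Hochschild cohomology is compared in \cite{BH}. The presheaf that we construct in Section \ref{S3} is a direct form of this correspondence, which needs no assumption on the characteristic or on the singularities. Our main task is to decide, from the algebra, when that presheaf is commutative. The answers are modelled on two known families. The centre of a deformed preprojective algebra \cite{CBH}, or of a symplectic reflection algebra \cite{EG,BG}, is large exactly when one distinguished parameter vanishes.

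\subsection{Classifying geometric deformations}
Let $X_0$ be a Noetherian separated scheme over a field $k$, let $T_0$ be a tilting complex on $X_0$, and let $A_0=\End_{X_0}(T_0)$. Let $(D,\fd)$ be a complete local Noetherian ring with residue field $k$, possibly of mixed characteristic. Formal deformations are defined in Section \ref{S2}. The first result says that the deformations of $X_0$ form a closed subfunctor of the deformations of $A_0$.

\begin{ptheorem}[Theorem \ref{Main}]\hfil
\begin{enumerate}
\item The complex $T_0$ lifts uniquely to every formal deformation $X$ of $X_0$ over $D$, and the endomorphism algebra $A_X$ of the lift is a formal deformation of $A_0$.
\item Isomorphisms of deformations $X\to X'$ correspond bijectively to isomorphisms of deformations $A_X\to A_{X'}$, taken modulo conjugation by $1+\fd A_X$.
\item For every formal deformation $A$ of $A_0$ there is an ideal $\fj\subset D$ such that the base change of $A$ along $D\to D'$ is geometric if and only if $\fj D'=0$.
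\end{enumerate}
\end{ptheorem}

Part (1) is an instance of standard obstruction theory, as in \cite{Ri}. The second result describes the image of $X\mapsto A_X$. A criterion valid for every $X_0$ is given in Theorem \ref{Points}(1), and it takes the following forms in the cases of most interest. We write $Z(A)$ for the centre of $A$.

\begin{ptheorem}[Theorems \ref{Points} and \ref{Centre}]
Let $A$ be a formal deformation of $A_0$ over $D$.
\begin{enumerate}
\item Suppose that $k$ is algebraically closed and $X_0$ is reduced and of finite type. Then $A$ is geometric if and only if, for a dense set of closed points $x$, the complex of $A_0$-modules $T_0|_x$ lifts to $A$ to all orders.
\item Suppose that $X_0$ is integral and birational over $\Spec H^0(X_0,\cO_{X_0})$. Then $A$ is geometric if and only if $Z(A)\to Z(A_0)$ is surjective.
\item Suppose in \textup{(2)} that $T_0$ is a bundle of rank $r$. Then $A$ is geometric if and only if it satisfies the standard identity of degree $2r$.
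\item Suppose in \textup{(2)} that $k$ is algebraically closed of characteristic zero and $D$ is reduced. Then $A$ is geometric if and only if it satisfies some polynomial identity.
\end{enumerate}
\end{ptheorem}

We then pass from formal to algebraic deformations. This turns both main theorems of \cite{Kar} into equivalences.

\begin{ptheorem}[Theorem \ref{Algebraic}]
Suppose that $X_0$ is projective over a Noetherian affine scheme. Then $X\mapsto\End_X(T)$ is an equivalence from the algebraic deformations of $X_0$ to the geometric deformations of $A_0$, with isomorphisms taken up to inner automorphisms. Each $X$ is projective over $Z(\End_X(T))$, which is automatically a flat deformation of $H^0(X_0,\cO_{X_0})$. The same holds for $\mathbb{G}_m$-equivariant deformations of $X_0$ and graded deformations of $A_0$ over a positively graded base.
\end{ptheorem}

In the birational case the criteria refer only to the algebra, and one might hope for such a criterion in general. None exists. In Example \ref{Elliptic} we give two tilting bundles on a rational surface with the same endomorphism algebra, and a deformation of this algebra which is geometric for one bundle but not for the other.

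\subsection{Applications}

\subsubsection*{Rational surface singularities}
For every rational surface singularity, the deformations of the minimal resolution are the same as the deformations of the reconstruction algebra to which the centre lifts (Corollary \ref{Rational}). For cyclic quotient singularities, Makonzi \cite{Mak} had recovered the simultaneous resolution from an explicit deformation of this algebra.

\subsubsection*{Derived equivalent resolutions}
Two derived equivalent resolutions with tilting complexes have the same deformations, and corresponding deformations are again derived equivalent (Corollary \ref{Flops}). Hara \cite{Ha} proved this for infinitesimal deformations of crepant resolutions whose exceptional loci have codimension at least three and whose tilting bundles agree on the common open set.

\subsubsection*{Filtered deformations}
For conical resolutions, the algebras of \cite[Corollary 5.5]{Kar} are the only filtered deformations that have any commutative model.

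\begin{pcorollary}[Corollary \ref{Filtered}]
Let $X_0$ be a $\mathbb{C}^*$-equivariant projective resolution of an affine cone, with an equivariant tilting complex $T_0$, and let $A'$ be a filtered algebra with $\gr A'=A_0$. If $A'$ is derived equivalent to some Noetherian separated scheme, or merely satisfies a polynomial identity, then $A'$ is the endomorphism algebra of the lift of $T_0$ on a fibre of an equivariant deformation of $X_0$.
\end{pcorollary}

\subsection{Contents}
Section \ref{S2} collects the homological algebra that we use. In Section \ref{S3} we reconstruct a deformation of $X_0$ from its algebra, and in Section \ref{S4} we prove the criteria for being geometric. Section \ref{S5} treats algebraic and equivariant deformations. The applications and examples are in Section \ref{S6}.

\section{Preliminaries}\label{S2}

This section fixes notation and records two standard lemmas on complexes, in the form in which we need them.

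\subsection{Notation and deformations}\label{Notation}
Throughout, $X_0$ is a Noetherian separated scheme over a field $k$, and $R_0=H^0(X_0,\cO_{X_0})$. Modules are left modules. We write $\DD(X)$ for the unbounded derived category of quasicoherent sheaves on $X$, and $\DD(A)$ for that of $A$-modules.

The base ring $(D,\fd)$ has $D/\fd=k$, and $D_n=D/\fd^{n+1}$. Maps between base rings induce the identity on $k$. If $D$ is Artinian local, a \emph{deformation} of a $k$-scheme or $k$-algebra is a flat $D$-scheme or $D$-algebra with an identification of its reduction modulo $\fd$. Isomorphisms of deformations must reduce to the identity. If $D$ is complete local Noetherian, a \emph{formal deformation} is a compatible system of deformations over the rings $D_n$. We identify a formal deformation $(A_n)$ of an algebra with $A=\varprojlim A_n$.

For the rest of this section $D$ is Artinian local. Flat $D$-modules are then free, and a map between them is bijective if its reduction is. A family of maps $B\to Q_\lambda$ of flat modules is jointly injective if the reductions are, as one sees by considering the leading term of an element in $(\fd^i/\fd^{i+1})\otimes_k B/\fd B$.

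\subsection{Lifting complexes and bimodules}
By a \emph{flat category} we mean a $D$-linear category $\fa$ with finitely many objects and flat Hom modules, for example a flat $D$-algebra. Its modules are the linear functors from $\fa$ to $D$-modules. Put $\fa_0=\fa\otimes_Dk$, and for $E\in\DD(\fa)$ put $E_0=E\Lot_Dk\in\DD(\fa_0)$. A \emph{lift} of an object of $\DD(\fa_0)$ is an object $E$ together with an isomorphism from $E_0$ to that object. The following is the argument of Rickard \cite{Ri}.

\begin{lemma}\label{Lift}
Let $\fa$ be a flat category and let $E,F\in\DD(\fa)$.
\begin{enumerate}
\item If $F_0$ is bounded, or zero, then so is $F$. In particular, a morphism is invertible if its reduction is.
\item If $\Ext^i(E_0,F_0)=0$ for $i\ne0$, then $\Ext^i(E,F)=0$ for $i\neq0$. Moreover $\Hom(E,F)$ is flat over $D$ and commutes with base change to any Artinian local $D'$, in particular to $k$.
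\item A bounded above complex $G\in\DD(\fa_0)$ with $\Ext^i(G,G)=0$ for $i\neq0$ has a lift, which is unique up to isomorphism of lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite $D$-module $V$, a composition series exhibits $F\Lot_DV$ as an iterated extension of copies of $F_0$. Taking $V=D$ gives (1).

By adjunction $\RHom_{\fa}(E,F_0)=\RHom_{\fa_0}(E_0,F_0)$. In (2), the functor $V\mapsto\RHom(E,F\Lot_DV)$ therefore takes values in degree $0$. It is thus an exact functor on finite modules, and so is isomorphic to $\Hom(E,F)\otimes_D-$. This gives flatness, and taking $V=D'$ gives base change.

For (3), represent $G$ by a bounded above complex of free modules and use induction on the length of $D$. Let $J\subset\fd$ be an ideal of length one, and suppose that the differential has been lifted over $D/J$. Lift it to a map $\partial$ over $D$. Then $\partial^2$ is a $2$-cocycle in $J\otimes_k\Hom^\bullet(G,G)$, so $\partial^2=\partial h+h\partial$ for some $1$-cochain $h$, and $\partial-h$ is a differential. Given two lifts, the identity of $G$ lifts to a morphism between them by (2), and this is invertible by (1).
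\end{proof}

Let $\fa$ and $\fb$ be flat categories, with the objects of $\fb$ partially ordered so that $\fb(b,b')=0$ unless $b\le b'$. A complex $N$ of $\fa\otimes_D\fb$-modules, which we call a \emph{bimodule complex}, defines a linear functor $\underline N:\fb\to\DD(\fa)$. We say that a pair $(F,G)$ of linear functors $\fb\to\DD(\fa)$ \emph{has no negative extensions} if $\Ext^i(F(b),G(b'))=0$ whenever $i<0$ and $b\le b'$. For algebras, the next lemma is due to Keller \cite{Ke}.

\begin{lemma}\label{Rectify}\hfil
\begin{enumerate}
\item If $(\underline N,\underline N')$ has no negative extensions, then morphisms $N\to N'$ in $\DD(\fa\otimes_D\fb)$ correspond bijectively to natural transformations $\underline N\to\underline N'$.
\item If $(F,F)$ has no negative extensions, then $F\cong\underline N$ for some bimodule complex $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bar resolution of $N$ over $\fb$ expresses $\RHom(N,N')$ as the product totalisation of the complexes
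\[
K^p=\prod_{b_0\le\dots\le b_p}\Hom_D\bigl(\fb(b_{p-1},b_p)\otimes\dots\otimes\fb(b_0,b_1),\ \RHom_{\fa}(N(b_0),N'(b_p))\bigr),\qquad p\ge0.
\]
None of these has negative cohomology, so $\Hom(N,N')=\ker(H^0K^0\to H^0K^1)$. This is the set of natural transformations.

(2) Represent each $F(b)$ by a K-projective complex. Define a dg category $\fe$ by $\fe(b,b')=\tau_{\le0}\Hom^\bullet(F(b),F(b'))$ if $b\le b'$, and $\fe(b,b')=0$ otherwise. The $F(b)$ form a dg module over $\fa\otimes_D\fe$. By hypothesis $\fe\to H^0\fe$ is a quasi-isomorphism, and as $\fa$ is flat so is $\fa\otimes_D\fe\to\fa\otimes_DH^0\fe$. Our dg module is therefore quasi-isomorphic to a complex of $\fa\otimes_DH^0\fe$-modules. Restrict this along $\fb\to H^0\fe$.
\end{proof}

\subsection{Presheaves and tilting complexes}\label{Presheaves}
A \emph{cover} will mean a finite affine open cover $\cU$ of $X_0$ that is closed under intersections. Every affine open set belongs to a cover. A presheaf $\cB$ of flat $D$-algebras on $\cU$ defines a flat category $\fb$ with object set $\cU$, where $\fb(U,V)=\cB(V)$ if $V\subset U$ and $\fb(U,V)=0$ otherwise. Its modules are the presheaves of $\cB$-modules on $\cU$.

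If $\cB$ is commutative and reduces to $\cO_{X_0}$, then the maps $\Spec\cB(V)\to\Spec\cB(U)$ are open immersions, because the rings are flat over $D$ and the reductions are open immersions. Hence such presheaves are the same as deformations $X$ of $X_0$. In this case, by descent, $F\mapsto(F(U))_{U\in\cU}$ identifies the bounded complexes in $\DD(X)$ with the full subcategory of bounded $N\in\DD(\fb)$ for which the maps
\begin{equation}\label{Descent}
\cO_X(V)\otimes_{\cO_X(U)}N(U)\longrightarrow N(V),\qquad V\subset U,
\end{equation}
are quasi-isomorphisms. The inverse is given by the \v Cech complex; see \cite[Section 7]{LV}.

\begin{definition}
A \emph{tilting complex} on $X$ is a perfect complex $T$ such that $\Ext^i_X(T,T)=0$ for $i\ne0$, and $\RHom_X(T,E)=0$ implies $E=0$ for $E\in\DD(X)$.
\end{definition}

Let $X$ be a deformation of $X_0$ over $D$, where $D=k$ is allowed, and let $T$ be a tilting complex with $A=\End_X(T)$ flat over $D$. By Lemma \ref{Rectify} and the \v Cech construction we may represent $T$ by a complex of quasicoherent sheaves on which $A$ acts. For any cover this is a bimodule complex over $A$ and $\fb$, unique up to a canonical isomorphism in the derived category. The dual $T^\vee$ is also tilting, so there is an equivalence
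\[
\Phi=\RG(X,T\Lot-)=\RHom_X(T^\vee,-):\DD(X)\longrightarrow\DD(A).
\]
For an affine open set $U$, we write $\cO_U$ for the pushforward to $X$ of its structure sheaf. Then $\Phi(\cO_U)=T(U)$, and for any $G$ pushed forward from $U$ adjunction gives
\begin{equation}\label{Local}
\RHom_A(\Phi\cO_U,\Phi G)=\RHom_A(\Phi\cO_X,\Phi G)=\RG(X,G).
\end{equation}

\begin{lemma}\label{Functions}
With this notation:
\begin{enumerate}
\item $H^i(X,\cO_X)=0$ for $i>0$.
\item The map $H^0(X,\cO_X)\to Z(A)$ is an isomorphism, and a central element acts on $\Phi(\cO_U)\in\DD(A)$ as the corresponding function.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $A$-module $\RHom_X(T,\cO_X)$ is perfect, so $\cO_X$ is a finite iterated extension of shifts of the images of idempotent matrices $e_1,\dots,e_s$ over $A$. The trace of $e_i$, acting on a sum of copies of $T$, is the rank of its image. Since rank is additive, a signed sum $a\in A$ of the diagonal entries of the $e_i$ has trace $1$. Then $a:\cO_X\to T^\vee\Lot T$ splits the trace map, so $H^i(X,\cO_X)$ is a summand of $\Ext^i_X(T,T)$.

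(2) We compute the endomorphisms of the bimodule complex $T$ by applying Lemma \ref{Rectify}(1) in each of the two variables. One way gives the elements of $\End_X(T)$ commuting with $A$. By \eqref{Local}, the other gives the compatible families of elements of the rings $\cO_X(U)$, for $U\in\cU$. Both claims follow.
\end{proof}

\section{Infinitesimal deformations and reconstruction}\label{S3}

From now on $T_0$ is a tilting complex on $X_0$, with algebra $A_0=\End_{X_0}(T_0)$ and equivalence $\Phi_0:\DD(X_0)\to\DD(A_0)$. In this section we attach a presheaf of algebras on $X_0$ to each deformation of $A_0$, and use it to invert the construction of \cite{Kar}. The ring $D$ is Artinian until Theorem \ref{Main}.

\begin{lemma}\label{Forward}
The complex $T_0$ lifts uniquely to a complex $T$ on any deformation $X$ of $X_0$. The lift is tilting, and $\End_X(T)$ is a deformation of $A_0$.
\end{lemma}

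\begin{proof}
By Lemma \ref{Lift} there is a unique lift $T\in\DD(\fb)$. It is bounded, it has no self-extensions in nonzero degrees, and its endomorphism algebra deforms $A_0$. The maps \eqref{Descent} are quasi-isomorphisms because their reductions are, so $T\in\DD(X)$. It is perfect, as perfectness can be checked modulo a nilpotent ideal. Finally, if $\RHom_X(T,E)=0$ then $\RHom_{X_0}(T_0,E_0)=\RHom_X(T,E)\Lot_Dk=0$. Hence $E_0=0$, and so $E=0$.
\end{proof}

A deformation of $A_0$ is \emph{geometric} if it is isomorphic to one of this form. By Lemma \ref{Rectify}(1) the bimodule complex $T$ reduces to the bimodule complex $T_0$, so $\Phi$ reduces to $\Phi_0$.

\begin{construction}\label{Construction}
Let $A$ be any deformation of $A_0$. By Lemma \ref{Lift}, Lemma \ref{Functions}(1) and \eqref{Local}, we can choose in $\DD(A)$ a lift $P$ of $\Phi_0(\cO_{X_0})$ and, for each affine open $U$, a lift $M_U$ of $\Phi_0(\cO_U)$ and a morphism $\iota_U:P\to M_U$ lifting restriction. Define
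\[
\cB(U)=\End_{\DD(A)}(M_U).
\]
This is a possibly noncommutative deformation of $\cO_{X_0}(U)$. Up to isomorphism it depends only on $A$ and $U$, and it commutes with base change. For $V\subset U$ the map
\begin{equation}\label{Universal}
-\circ\iota_U:\Hom(M_U,M_V)\longrightarrow\Hom(P,M_V)
\end{equation}
is a map of flat modules with bijective reduction, so it is bijective. Hence there is a unique $\iota_{VU}:M_U\to M_V$ with $\iota_{VU}\iota_U=\iota_V$, and every morphism $M_U\to M_V$ is uniquely of the form $c\,\iota_{VU}$ with $c\in\cB(V)$. The rule $b|_V\,\iota_{VU}=\iota_{VU}\,b$ makes $\cB$ a presheaf of algebras reducing to $\cO_{X_0}$. For any cover we obtain a functor
\[
M:\fb\to\DD(A),\qquad U\mapsto M_U,\quad c\mapsto c\,\iota_{VU},
\]
which reduces to $\underline{T_0}$. The pair $(M,M)$ has no negative extensions.

Suppose that $P',M'_U,\iota'_U$ is a second set of choices, and choose an isomorphism of lifts $P\to P'$. By the argument for \eqref{Universal}, it extends uniquely to isomorphisms of lifts $M_U\to M'_U$ commuting with all the maps $\iota$. These give an isomorphism $\cB\cong\cB'$ and, over it, an isomorphism of functors $M\cong M'$. Both reduce to the identity.
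\end{construction}

If $A=\End_X(T)$ then we may choose $P=\Phi(\cO_X)$ and $M_U=\Phi(\cO_U)$, and on any cover this gives $\cB=\cO_X$ and $M=\underline T$.

\begin{proposition}\label{Commutative}
Let $\cU$ be a cover. A deformation $A$ of $A_0$ is geometric if and only if $\cB(U)$ is commutative for all $U\in\cU$.
\end{proposition}

\begin{proof}
We have just seen that the condition is necessary. If it holds, then $\cB$ defines a deformation $X$ of $X_0$. By Lemma \ref{Rectify}(2) there is a complex $N$ of $A\otimes_D\fb$-modules with $\underline N\cong M$. The bimodule complexes $N_0$ and $T_0$ define isomorphic functors $\fb_0\to\DD(A_0)$, so they are isomorphic by Lemma \ref{Rectify}(1). After forgetting the action of $A$, the complex $N$ is therefore the lift $T$ of $T_0$ to $X$. The action gives a $D$-algebra map $A\to\End_X(T)$ reducing to the identity of $A_0$. Both sides are flat, so it is an isomorphism.
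\end{proof}

An \emph{isomorphism of pairs} $(X,T)\to(X',T')$ consists of an isomorphism of deformations $f:X\to X'$ and an isomorphism of lifts $\tau:f_*T\to T'$.

\begin{proposition}\label{Faithful}
Every isomorphism of deformations $\alpha:\End_X(T)\to\End_{X'}(T')$ is induced by an isomorphism of pairs $(f,\tau)$, and $f$ is determined by $\alpha$.
\end{proposition}

\begin{proof}
Use $\alpha$ to identify both algebras with a single algebra $A$. The two pairs give two sets of choices in Construction \ref{Construction}. We obtain an isomorphism $f:X\to X'$ and an isomorphism of functors $\underline{f_*T}\cong\underline{T'}$ reducing to the identity. By Lemma \ref{Rectify}(1) the latter comes from an isomorphism $\tau$ of bimodule complexes, which also reduces to the identity. As $\tau$ commutes with $A$, the pair $(f,\tau)$ induces $\alpha$.

For uniqueness, let $(f,\tau)$ be an automorphism of $(X,T)$ that induces the identity of $A$. Then $\tau$ commutes with $A$ in $\DD(X)$, so it comes from an isomorphism of bimodule complexes, by Lemma \ref{Rectify}(1) in the other variable. On $U\in\cU$ this gives an automorphism $\tau_U$ of $T(U)$ in $\DD(A)$, with $\tau_U\circ f^*(b)=b\circ\tau_U$ for all $b\in\cO_X(U)$. But $\End_{\DD(A)}(T(U))=\cO_X(U)$ is commutative, so $f^*(b)=b$.
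\end{proof}

Now let $D$ be complete local Noetherian. A formal deformation of $A_0$ is \emph{geometric} if it is isomorphic to an algebra $A_X$ as in part (1) below.

\begin{theorem}\label{Main}\hfil
\begin{enumerate}
\item On every formal deformation $X=(X_n)$ of $X_0$, the complex $T_0$ lifts uniquely to a compatible system of tilting complexes $T_n$. The algebra $A_X=\varprojlim\End_{X_n}(T_n)$ is a formal deformation of $A_0$, and $Z(A_X)=\varprojlim H^0(X_n,\cO_{X_n})$ is a formal deformation of $Z(A_0)=R_0$.
\item Isomorphisms of deformations $X\to X'$ correspond bijectively to isomorphisms of deformations $A_X\to A_{X'}$, taken modulo conjugation by $1+\fd A_X$.
\item A formal deformation $A$ of $A_0$ is geometric if and only if every $A_n$ is. There is an ideal $\fj\subset\fd$ such that the base change of $A$ to a complete local Noetherian ring $D'$ is geometric if and only if $\fj D'=0$.
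\end{enumerate}
\end{theorem}

\begin{proof}
(1) The $T_n$ exist by Lemma \ref{Forward}. Isomorphisms between lifts extend from $X_n$ to $X_{n+1}$ by Lemma \ref{Lift}(2), which gives uniqueness. By Lemma \ref{Functions} and Lemma \ref{Lift}(2), the rings $Z(A_n)=H^0(X_n,\cO_{X_n})$ form a formal deformation of $R_0$.

(2) An isomorphism $\alpha=(\alpha_n)$ determines isomorphisms $f_n:X_n\to X'_n$ by Proposition \ref{Faithful}, and these are compatible by uniqueness. Every $f$ arises in this way, by the uniqueness in (1). Inner automorphisms give $f=\mathrm{id}$. Conversely, suppose that $\alpha$ gives $f=\mathrm{id}$. Then $\alpha_n$ is conjugation by some $\tau_n\in1+\fd A_n$, which is unique up to a central factor. Since $Z(A_{n+1})\to Z(A_n)$ is surjective, the $\tau_n$ can be chosen compatibly.

(3) Suppose that $A_n\cong\End_{X_n}(T_n)$ for each $n$. By Proposition \ref{Faithful} the identifications $A_{n+1}\otimes D_n=A_n$ are induced by isomorphisms of pairs. These make $(X_n,T_n)$ a compatible system with algebra $A$.

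For arbitrary $A$, let $\cB_n$ be the presheaf attached to $A_n$. Choose $D_n$-bases of the algebras $\cB_n(U)$ for $U\in\cU$, and let $\fj_n\subset D_n$ be generated by the coordinates of all commutators. By Proposition \ref{Commutative}, a base change of $A_n$ is geometric exactly when it kills $\fj_n$. In particular $\fj_{n+1}D_n=\fj_n$, and we take $\fj=\varprojlim\fj_n$.
\end{proof}

\section{Recognising geometric deformations}\label{S4}

We now express the commutativity of $\cB$ in terms of the modules and the ring theory of $A$. In this section $A$ is a formal deformation of $A_0$ over a complete local Noetherian ring $D$.

\subsection{Modules attached to points}
For $x\in X_0$, the stalk $T_{0,x}$ is a complex of $A_0\otimes_k\cO_{X_0,x}$-modules, and the derived fibre $T_0|_x$ is a complex of $A_0$-modules. If $T_0$ is a bundle of rank $r$ and $x$ is a $k$-point, then $T_0|_x$ is a representation $A_0\to\Mat_r(k)$, and a lift of it is a representation $A_n\to\Mat_r(D_n)$.

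\begin{theorem}\label{Points}\hfil
\begin{enumerate}
\item The deformation $A$ is geometric if and only if, for every $n$ and every associated point $x$ of $X_0$, there is a commutative deformation $Q$ of $\cO_{X_0,x}$ over $D_n$ such that $T_{0,x}$ lifts to a complex of $A_n\otimes_{D_n}Q$-modules.
\item Suppose that $k$ is algebraically closed and $X_0$ is reduced and of finite type. If $A$ is geometric, then $T_0|_x$ lifts to every $A_n$ for every smooth closed point $x$. Conversely, if $T_0|_x$ lifts to every $A_n$ for a dense set of closed points $x$, then $A$ is geometric.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{Main}(3) we may assume that $D$ is Artinian. Suppose first that $A=\End_X(T)$. In (1), take $Q=\cO_{X,x}$ and the lift $T_x$. In (2), the morphism $X\to\Spec D$ is smooth at $x$, so it has a section $s$ through $x$, and $\mathbf{L}s^*T$ is a lift.

We prove the two converses together. Let $U$ be an affine open set, and let $x\in U$ be one of the points in the hypothesis. In case (2) put $Q=D$. In both cases we have a morphism $y:\Spec Q_0\to U$, and a complex $V$ of $A\otimes_DQ$-modules lifting $\mathbf{L}y^*T_0=\Phi_0(y_*\cO)$. By \eqref{Local} and Lemma \ref{Lift}(2), the $Q$-module $H=\Hom_{\DD(A)}(M_U,V)$ is flat over $D$ with $H/\fd H=Q_0$. Hence it is free of rank one over $Q$. Precomposition with elements of $\cB(U)$ is $Q$-linear, so it gives a homomorphism
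\[
\chi_x:\cB(U)\longrightarrow\End_Q(H)^{\mathrm{op}}=Q
\]
which reduces to $y^*:\cO_{X_0}(U)\to Q_0$. In either case the maps $y^*$ are jointly injective as $x$ varies, and therefore so are the $\chi_x$. Thus $\cB(U)$ embeds in a product of commutative rings, and Proposition \ref{Commutative} applies.
\end{proof}

\subsection{Centres and polynomial identities}
We say that $X_0$ is \emph{birational over} $\Spec R_0$ if it is integral and $X_0\to\Spec R_0$ is an isomorphism over a nonempty open set. This holds for any resolution or partial resolution of an affine variety, and we assume it for the rest of the section.

Call a nonempty open set $U\subset X_0$ \emph{small} if it is the nonvanishing locus of some $f\in R_0$, it is affine, and $T_0|_U$ is a sum of shifts of free modules. Every nonempty affine open $V$ contains a small open $U$, and $\cB(V)\to\cB(U)$ is injective because its reduction is. So in Proposition \ref{Commutative} it is enough to check that $\cB(U)$ is commutative for all small $U$.

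For small $U$ we have $\cO_{X_0}(U)=R_0[1/f]$ and $\Ext^i_U(T_0|_U,T_0|_U)=\Ext^i_{X_0}(T_0,T_0)[1/f]$. It follows that $T_0|_U$ lies in a single degree, where it is free of some rank $r$, and that its endomorphism algebra is $A_0[1/f]$.

A ring is \emph{PI} if it satisfies a multilinear identity with integer coefficients, one of which is $1$. The standard identity of degree $d$ is $s_d=\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(d)}$.

\begin{lemma}\label{Identities}
Let $D$ be Artinian and let $U$ be small. Then every multilinear identity of $A$ with integer coefficients holds in $\Mat_r(\cB(U)^{\mathrm{op}})$.
\end{lemma}

\begin{proof}
Up to a shift, $M_U$ is an $A$-module which is flat over $D$. Its reduction is free of rank $r$ over $\cO_{X_0}(U)$, so it is free of rank $r$ over $\cB(U)$. We obtain a homomorphism
\[
\phi:A\longrightarrow C:=\End_{\cB(U)}(M_U)\cong\Mat_r(\cB(U)^{\mathrm{op}})
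\]
which reduces to $A_0\to A_0[1/f]$. Let $g\in\phi(A)$ lift $f$. This is a unit of $C$, though it need not be central. The increasing union $\bigcup_m\phi(A)g^{-m}$ is a $D$-submodule that surjects onto $C/\fd C$, so it equals $C$.

Let $p$ be a multilinear identity of $A$ of degree $d$, and let $a_1,\dots,a_d\in\phi(A)$. It suffices to show that
\[
q(m)=p(a_1g^m,\dots,a_dg^m)\,g^{-dm}
\]
vanishes for all $m\in\mathbb{Z}$, and we know that it vanishes for $m\ge0$. Let $\theta$ be conjugation by $g$. Then $q(m)$ is an integer combination of the products
\[
a_{\sigma(1)}\,\theta^m(a_{\sigma(2)})\cdots\theta^{(d-1)m}(a_{\sigma(d)}).
\]
As $f$ is central in $C/\fd C$, the operator $\theta-1$ is nilpotent, and $\theta^j=\sum_l\binom{j}{l}(\theta-1)^l$ for all $j\in\mathbb{Z}$. So $q(m)$ is a combination of finitely many fixed elements of $C$, with coefficients that are integer-valued polynomials in $m$. Hence $\sum_{i=0}^N(-1)^i\binom Niq(m+i)=0$ for some $N$ and all $m$. Descending induction on $m$ gives $q=0$.
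\end{proof}

\begin{lemma}\label{Posner}
Let $B$ be a PI algebra over a discrete valuation ring with uniformiser $t$ and residue characteristic zero. Suppose that $B$ is torsion-free and $t$-adically separated, and that $B/tB$ is a commutative domain. Then $B$ is commutative.
\end{lemma}

\begin{proof}
Considering leading terms shows that $B$ is a domain. By Posner's theorem \cite[13.6.5]{MR}, it becomes finite-dimensional over the fraction field of $Z=Z(B)$ after inverting $Z\setminus\{0\}$.

Suppose that $x\in B$ is not central, and let $s$ be maximal with $[x,B]\subset t^sB$. Then $\delta=t^{-s}[x,-]$ is a $Z$-linear derivation of $B$, and its reduction $\bar\delta$ modulo $t$ is nonzero. By finite-dimensionality there is a nontrivial relation $\sum_iz_i\delta^i=0$ with $z_i\in Z$. After dividing by a power of $t$ and reducing, we get a relation $\sum_{i\le N}\bar z_i\bar\delta^i=0$ on $B/tB$ with $\bar z_N\ne0$. Choose $y$ with $\bar\delta(y)\neq0$. Taking the commutator with multiplication by $y$ a total of $N$ times gives $N!\,\bar z_N\,\bar\delta(y)^N=0$. This is impossible in a domain of characteristic zero.
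\end{proof}

\begin{theorem}\label{Centre}
Suppose that $X_0$ is birational over $\Spec R_0$.
\begin{enumerate}
\item The deformation $A$ is geometric if and only if $Z(A)\to Z(A_0)$ is surjective.
\item If $T_0$ is a bundle of rank $r$, then $A$ is geometric if and only if it satisfies $s_{2r}$.
\item If $k$ is algebraically closed of characteristic zero and $D$ is reduced, then $A$ is geometric if and only if it is PI.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity is part of Theorem \ref{Main}(1). For sufficiency we may take $D$ Artinian. Let $U$ be small, defined by $f$. The centre of $A$ acts naturally on every object of $\DD(A)$, which gives a map $Z(A)\to Z(\cB(U))$. By Lemma \ref{Functions}(2) it lies over the restriction $R_0\to R_0[1/f]$. So $Z(\cB(U))$ contains a lift of each element of $R_0$, and also the inverse of a lift of $f$. Hence $Z(\cB(U))+\fd\cB(U)=\cB(U)$, and as $\fd$ is nilpotent $\cB(U)$ is commutative.

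(2) Again we may take $D$ Artinian. If $A=\End_X(T)$, then $T$ is a bundle and $A$ embeds in a product of $r\times r$ matrix rings over commutative rings. It satisfies $s_{2r}$ by the Amitsur--Levitzki theorem \cite[13.3.3]{MR}. Conversely, let $U$ be small and $a,b\in\cB(U)^{\mathrm{op}}$. By Lemma \ref{Identities},
\[
0=s_{2r}(ae_{11},\,be_{11},\,e_{12},\,e_{22},\,\dots,\,e_{r-1,r},\,e_{rr})=(ab-ba)e_{1r},
\]
where the $e_{ij}$ are the matrix units.

(3) Suppose that $A=A_X$. Choose finitely many affine opens $U_1,\dots,U_m$ covering $X_0$, on each of which $T_0$ is a complex of free modules of total rank at most $N$. Then the same holds for each $T_n$, so $\End(T_n|_{U_i})$ is a subquotient of $\Mat_N(\cO_{X_n}(U_i))$ and satisfies $s_{2N}$. By the Mayer--Vietoris triangle, if two endomorphisms vanish on open sets $V$ and $W$ respectively, then their product vanishes on $V\cup W$. Hence the kernel of $A_n\to\prod_i\End(T_n|_{U_i})$ has zero $m$th power. So all the $A_n$, and therefore $A$, satisfy the product of $m$ copies of $s_{2N}$ in disjoint variables.

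Conversely, let $A$ be PI, and suppose first that $D$ is a discrete valuation ring. For small $U$, choose the lifts $M_U$ compatibly over the rings $D_n$, and put $B=\varprojlim\cB_n(U)^{\mathrm{op}}$. This is PI by Lemma \ref{Identities}, and so it is commutative by Lemma \ref{Posner}. Hence $A$ is geometric.

For general reduced $D$, suppose that the ideal $\fj$ of Theorem \ref{Main}(3) contains an element $h\ne0$. As $h$ is not nilpotent, we can choose a prime $\mathfrak p$ that is maximal among those not containing $h$. Then $(D/\mathfrak p)[1/h]$ is a field, so $D/\mathfrak p$ has dimension one. Its normalisation $D'$ is a complete discrete valuation ring with residue field $k$. Multilinear identities survive base change, so $A$ becomes geometric over $D'$. This contradicts $hD'\neq0$.
\end{proof}

\section{Algebraic and equivariant deformations}\label{S5}

In this section we show that formal deformations of a projective $X_0$ are algebraic, and we add gradings. We treat the following two cases together.
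\begin{itemize}
\item[(C)] The ring $D$ is complete local Noetherian. A commutative $D$-algebra is \emph{admissible} if it is Noetherian and $\fd$-adically complete.
\item[(G)] The ring $D=k\oplus\fd$ is a finitely generated graded $k$-algebra with $\fd$ in positive weights. A commutative graded $D$-algebra is \emph{admissible} if it is finitely generated with weights bounded below. All schemes, complexes and morphisms are $\mathbb{G}_m$-equivariant, and inverse limits are taken in each weight separately. The word \emph{projective} includes the existence of an equivariant ample line bundle, which is automatic for normal varieties \cite[Theorem 1.6]{Su}.
\end{itemize}
We assume that $X_0$ is projective over an admissible algebra. An \emph{algebraic deformation} of $X_0$ is a flat $D$-scheme $X$ with $X\otimes_Dk=X_0$, which is projective over some admissible algebra $S$. We do not assume that $S$ is flat. This includes the deformations considered in \cite{Kar}, where completeness is used in the proof of Lemma 3.2. By a \emph{deformation} of $A_0$ we mean a formal deformation in case (C). In case (G) we mean a flat graded $D$-algebra reducing to $A_0$, with weights bounded below; this is the same as a compatible system of graded deformations $A_n$.

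\subsection{Adding gradings}\label{Gradings}
In case (G), choose a cover $\cU$ consisting of nonvanishing loci of homogeneous sections of powers of an ample line bundle. These sets are invariant, so equivariant deformations over $D_n$ correspond to presheaves of graded commutative algebras on $\cU$. The proofs of Lemmas \ref{Lift} and \ref{Rectify} apply to graded modules, using graded free resolutions and the sums $\bigoplus_j\Hom_{\mathrm{gr}}(E,F(j))$ as Hom modules. The twists of $T_0^\vee$ by characters are compact generators of the equivariant derived category, so $\Phi_0$ identifies that category with the derived category of graded $A_0$-modules. The arguments of Section \ref{S3} then go through unchanged with gradings.

For a graded deformation $A_n$, forgetting the grading maps the graded version of $\cB(U)$ to the ungraded version. Both are flat deformations of $\cO_{X_0}(U)$, so this map is an isomorphism. By Proposition \ref{Commutative}, a graded deformation $A$ therefore comes from an equivariant formal deformation of $X_0$ if and only if the ungraded system $(A_n)$ is geometric. We then call $A$ geometric, and this can be tested by the criteria of Section \ref{S4}.

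\subsection{Algebraisation}
We use two facts about an algebraic deformation $X$, with truncations $X_n=X\otimes_DD_n$.
\begin{itemize}
\item[(a)] Every nonempty closed subset of $X$, assumed invariant in case (G), meets $X_0$. This follows from properness and Nakayama's lemma, or its graded form.
\item[(b)] Let $E,F$ be perfect complexes with $\Ext^i(E_0,F_0)=0$ for $i\ne0$. Then $\Ext^i(E,F)=0$ for $i\ne0$, and $\Hom(E,F)=\varprojlim\Hom(E_n,F_n)$. This module is flat over $D$, with truncations $\Hom(E_n,F_n)$.
\end{itemize}
For (b), the complex $K=\RHom(E,F)$ is bounded with cohomology finite over $S$, so it is the derived limit of the complexes $K\Lot_DD_n=\RHom(E_n,F_n)$. By Lemma \ref{Lift}(2) these form a compatible system of flat modules. The limit of such a system is flat and has the given truncations, by \cite[Tag 0912]{St} in case (C) and by lifting a homogeneous basis in case (G).

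Let $L_0$ be an ample line bundle on $X_0$. After replacing it by a power we may assume that $\Sigma_0=\bigoplus_{m\ge0}H^0(X_0,L_0^m)$ is generated in degree one over $R_0$, and that $H^i(X_0,L_0^m)=0$ for $i>0$ and $m\geq0$. The case $m=0$ is Lemma \ref{Functions}(1). We call such a bundle \emph{sufficiently ample}.

\begin{lemma}\label{LiftAlgebraic}
Let $X$ be an algebraic deformation, and let $E_0$ be a perfect complex on $X_0$ with $\Ext^i(E_0,E_0)=0$ for $i\ne0$. Then $E_0$ lifts uniquely to a perfect complex $E$ on $X$. If $E_0$ is a bundle, or is tilting, then so is $E$.
\end{lemma}

\begin{proof}
Choose an ample $L$ on $X$ with $L_0$ sufficiently ample, and put $\Sigma=\bigoplus_{m\ge0}H^0(X,L^m)$. By (b), this ring is flat over $D$ and reduces to $\Sigma_0$, and each summand is the limit of its truncations. As in \cite{Or}, consider
\[
G=\bigoplus_{m\ge0}\RG(X_0,E_0\otimes L_0^m).
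\]
The functor $E_0\mapsto G$ is right adjoint to sheafification on complexes of non-negatively graded $\Sigma_0$-modules. Its counit is invertible, so it is fully faithful. Thus $G$ has no self-extensions in nonzero degrees in that category. By Serre's theorems, $G$ is represented by a bounded above complex of finitely generated graded free modules. Lift the differentials successively over the rings $D_n$, as in the proof of Lemma \ref{Lift}(3), and pass to the limit. Sheafifying gives a bounded above complex $E$ of bundles on $X$ which lifts $E_0$.

The set of points at which the derived fibre of $E$ has nonzero cohomology in a given degree is closed, and it is invariant in case (G). By (a), it is empty if it misses $X_0$. So $E$ is perfect, and it is a bundle if $E_0$ is. For two lifts, the identity of $E_0$ lifts to a morphism between them by (b), and its cone vanishes by (a).

Suppose that $E_0$ is tilting. The Ext groups of $E$ vanish by (b), and for generation we argue as in \cite[Lemma 3.3 and Proposition 5.1]{Kar}. The ring $A=\End_X(E)$ is Noetherian, so for $m\in\mathbb{Z}$ the cone $F$ of $\RHom(E,L^m)\Lot_AE\to L^m$ is bounded above with coherent cohomology. It is equivariant in case (G), and it satisfies $\RHom(E,F)=0$. Reducing gives $\RHom(E_0,F_0)=0$, so $F_0=0$. If $F$ were nonzero, its top cohomology sheaf would vanish along $X_0$, contrary to (a). Since the $L^m$ generate $\DD(X)$, so does $E$.
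\end{proof}

\begin{lemma}\label{Algebraise}
The functor $X\mapsto(X_n)$ is an equivalence from algebraic deformations of $X_0$ to formal deformations of $X_0$.
\end{lemma}

\begin{proof}
This is the argument of Grothendieck's algebraisation theorem \cite[5.4.5]{EGA}. Fix a sufficiently ample $L_0$, and let $(X_n)$ be a formal deformation. By Lemmas \ref{Functions}(1) and \ref{Lift}, $L_0$ lifts to a compatible system $(L_n)$, unique up to isomorphism. For each $m\ge0$ the modules $H^0(X_n,L_n^m)$ form a compatible system of flat modules, so the ring
\[
\Sigma=\bigoplus_{m\ge0}\varprojlim_nH^0(X_n,L_n^m)
\]
is flat over $D$, and $\Sigma\otimes_DD_n$ is the section ring of $L_n$. By the complete or graded Nakayama lemma, its part with $m=0$ is admissible, and $\Sigma$ is finitely generated over this part. Hence $\Proj\Sigma$ is an algebraic deformation with truncations $X_n$.

Now let $X$ be any algebraic deformation. By Lemma \ref{LiftAlgebraic}, $L_0$ lifts to a line bundle $L$ on $X$. Ampleness on fibres is an open condition on $\Spec S$ \cite[4.7.1]{EGA}, so $L$ is ample by (a). By (b) its section ring is the ring $\Sigma$ above. An isomorphism $(X_n)\cong(X'_n)$ therefore gives an isomorphism of section rings, and so extends to $X\cong X'$. If there were two extensions, the ideal of their equaliser would lie in $\bigcap_n\fd^n\cO_X$. It would vanish near $X_0$ by Krull's intersection theorem, and hence everywhere by (a).
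\end{proof}

\begin{theorem}\label{Algebraic}
In either of the cases \textup{(C)} and \textup{(G)}:
\begin{enumerate}
\item The complex $T_0$ lifts uniquely to a tilting complex $T$ on every algebraic deformation $X$, and $T$ is a bundle if $T_0$ is. The algebra $A=\End_X(T)$ is a deformation of $A_0$. Its centre is $R=H^0(X,\cO_X)$, which is flat over $D$ with $R/\fd R=R_0$, and $X$ is projective over $R$.
\item The assignment $X\mapsto A$ is an equivalence from the groupoid of algebraic deformations of $X_0$ to the groupoid of geometric deformations of $A_0$. In the latter, isomorphisms are taken modulo conjugation by elements of $1+\fd A$, of weight zero in case \textup{(G)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{LiftAlgebraic} provides $T$. By (b) we have $A=\varprojlim\End_{X_n}(T_n)$ and $R=\varprojlim H^0(X_n,\cO_{X_n})$, and both are flat over $D$. The ring $R$ is finite over $S$, so $X$ is projective over it. The remaining claims follow from Lemma \ref{Algebraise} and Theorem \ref{Main}, using Section \ref{Gradings} in case (G).
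\end{proof}

\section{Application: resolutions of singularities}\label{S6}

We give three consequences for schemes that are birational over an affine scheme, and then two examples showing the limits of the criteria.

\subsection{Rational surface singularities}
Let $R_0$ be a complete local rational surface singularity over $\mathbb{C}$, with minimal resolution $X_0$. The reconstruction algebra $A_0$ is the endomorphism algebra of a tilting bundle on $X_0$ \cite{We}.

\begin{corollary}\label{Rational}
Over any complete local Noetherian base, isomorphism classes of deformations of $X_0$ correspond bijectively to isomorphism classes of deformations $A$ of $A_0$ for which $Z(A)\to R_0$ is surjective. In particular, the algebra constructed in \cite[Corollary 6.4]{Kar} is versal among such deformations.
\end{corollary}

\begin{proof}
The bijection is given by Theorems \ref{Algebraic} and \ref{Centre}(1). It commutes with base change, and the algebra in question corresponds to the versal deformation of $X_0$.
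\end{proof}

\subsection{Derived equivalent resolutions}

\begin{corollary}\label{Flops}
Let $X_0$ and $Y_0$ be integral schemes, each projective and birational over a Noetherian affine $k$-scheme. Suppose that $X_0$ has a tilting complex and that there is a $k$-linear exact equivalence $\DD(X_0)\simeq\DD(Y_0)$. Then over any complete local Noetherian base the groupoids of algebraic deformations of $X_0$ and $Y_0$ are equivalent, and corresponding deformations are derived equivalent.
\end{corollary}

\begin{proof}
The image of $T_0$ is a tilting complex on $Y_0$ with the same endomorphism algebra $A_0$. By Theorem \ref{Centre}(1), the two schemes define the same class of geometric deformations of $A_0$. Now apply Theorem \ref{Algebraic} to each. Corresponding deformations are derived equivalent to the same algebra.
\end{proof}

\subsection{Filtered deformations}
Filtrations are taken to be increasing, exhaustive and bounded below.

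\begin{corollary}\label{Filtered}
Let $k$ be algebraically closed of characteristic zero, let $X_0$ and $T_0$ be as in case \textup{(G)}, and suppose that $X_0$ is birational over $\Spec R_0$. For a filtered algebra $A'$ with $\gr A'=A_0$, the following are equivalent.
\begin{enumerate}
\item The Rees algebra of $A'$ is $\End_X(T)$ for an equivariant algebraic deformation $X$ of $X_0$ over $k[t]$.
\item $\gr Z(A')=Z(A_0)$.
\item $A'$ is a finite module over its centre.
\item $\DD(A')\simeq\DD(Y)$ for some Noetherian separated scheme $Y$.
\item $A'$ is PI.
\end{enumerate}
When these hold, $X$ is unique, and $T$ restricts to a tilting complex with endomorphism algebra $A'$ on the fibre of $X$ over $t=1$.
\end{corollary}

\begin{proof}
The Rees algebra $A\subset A'[t^{\pm1}]$ is a graded deformation of $A_0$ over $k[t]$, and the image of $Z(A)$ in $A_0$ is $\gr Z(A')$. So (1) and (2) are equivalent, and $X$ is unique, by Theorems \ref{Centre}(1) and \ref{Algebraic}. If (1) holds, then $A$ is finite over $H^0(X,\cO_X)$. Since $X$ and $A$ are flat over $k[t]$, base change shows that $T$ restricts to a tilting complex on the fibre over $t=1$, with endomorphism algebra $A/(t-1)A=A'$. Hence (1) implies (3) and (4).

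It is standard that (3) implies (5). If (4) holds, then $(A')^{\mathrm{op}}$ is the endomorphism ring of a perfect complex on $Y$. The Mayer--Vietoris argument in the proof of Theorem \ref{Centre}(3) shows that such a ring is PI. Finally, a multilinear identity of $A'$ also holds in $A$ and in its completion. So (5) implies (1), by Theorem \ref{Centre}(3) over $k[[t]]$ and Theorem \ref{Algebraic}.
\end{proof}

\subsection{Examples: limits of the criteria}

\begin{example}
Let $X_0=\mathbb{A}^2$ and $T_0=\cO_{X_0}$, so that the geometric deformations of $A_0=k[x,y]$ are the commutative ones. The relation $xy-yx=t$ defines a deformation over $k[[t]]$ which is not geometric. It is PI if $k$ has positive characteristic, and its reduction modulo $t^2$ is PI in any characteristic. So Theorem \ref{Centre}(3) needs both characteristic zero and a reduced base.
\end{example}

\begin{example}\label{Elliptic}
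We show that in general the class of geometric deformations is not determined by $A_0$. Let $X_0$ be the blow-up of $\mathbb{P}^2_{\mathbb{C}}$ in the base points $p_1,\dots,p_9$ of a general pencil of cubics. This is an elliptic surface with a section. By \cite{Br} there is an autoequivalence $\Theta$ of $\DD(X_0)$ such that the objects $\mathcal P_y=\Theta(\cO_y)$, for closed points $y$, form a flat family of sheaves. For general $y$, the sheaf $\mathcal P_y$ is a line bundle on a general fibre.

Every smooth projective rational surface has a tilting bundle \cite{HP}. Choose one, $T_0$, and twist it by an ample line bundle so that $H^i(X_0,T_0\otimes\mathcal P_y)=0$ for all $y$ and all $i>0$. Then $T'_0=(\Theta^{-1}T_0^\vee)^\vee$ is a tilting complex with the same endomorphism algebra $A_0$, and
\[
T_0'|_y=\RHom(T_0^\vee,\mathcal P_y)=\Phi_0(\mathcal P_y).
\]
This lies in degree $0$, so $T'_0$ is a bundle.

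Let $D=\mathbb{C}[\epsilon]/(\epsilon^2)$, and let $X$ be the deformation of $X_0$ obtained by fixing $p_1,\dots,p_8$ and moving $p_9$ along a nonzero tangent vector $v$. The algebra $A=\End_X(T)$ is geometric with respect to $T_0$. Suppose that it were also geometric with respect to $T'_0$. By Theorem \ref{Points}(2), each $\Phi_0(\mathcal P_y)$ would lift to $A$. Applying $\Phi^{-1}$, each $\mathcal P_y$ would lift to a sheaf on $X$ flat over $D$.

For general $y$, the annihilator of this sheaf defines a relative Cartier divisor lifting a general fibre. As $H^1(X_0,\cO_{X_0})=0$, the divisor is anticanonical, so it comes from a cubic over $D$ through $p_1,\dots,p_8$ and $p_9+\epsilon v$. The first eight conditions force the cubic to lie in the $D$-span of the pencil. The last then says that its reduction is tangent to $v$ at $p_9$. Only one member of the pencil has this tangent direction, which is a contradiction. So $A$ is geometric with respect to $T_0$ but not with respect to $T_0'$.
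\end{example}

\begin{thebibliography}{CBH}

\bibitem[BW]{BW} S.~Barmeier and Z.~Wang, \emph{Deformations of categories of coherent sheaves via quivers with relations}, arXiv:2107.07490.

\bibitem[Br]{Br} T.~Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998), 115--133.

\bibitem[BG]{BG} K.~A.~Brown and I.~Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. 559 (2003), 193--216.

\bibitem[BH]{BH} R.-O.~Buchweitz and L.~Hille, \emph{Hochschild (co-)homology of schemes with tilting object}, Trans. Amer. Math. Soc. 365 (2013), 2823--2844.

\bibitem[CBH]{CBH} W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998), 605--635.

\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

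\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem[Ha]{Ha} W.~Hara, \emph{Deformation of tilting-type derived equivalences for crepant resolutions}, arXiv:1709.09948.

\bibitem[HP]{HP} L.~Hille and M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014), 625--644.

\bibitem[Kar]{Kar} J.~Karmazyn, \emph{Deformations of algebras defined by tilting bundles}, arXiv:1505.04049.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Non-commutative deformations of tilting bundles and the derived McKay correspondence}, arXiv:2505.07174.

\bibitem[Ke]{Ke} B.~Keller, \emph{Bimodule complexes via strong homotopy actions}, Algebr. Represent. Theory 3 (2000), 357--376.

\bibitem[LV]{LV} W.~Lowen and M.~Van den Bergh, \emph{Hochschild cohomology of abelian categories and ringed spaces}, Adv. Math. 198 (2005), 172--221.

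\bibitem[Mak]{Mak} B.~Makonzi, \emph{The Artin component and simultaneous resolution via reconstruction algebras of type $A$}, arXiv:2208.11966.

\bibitem[MR]{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem[Or]{Or} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem[Ri]{Ri} J.~Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra 142 (1991), 383--393.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Su]{Su} H.~Sumihiro, \emph{Equivariant completion II}, J. Math. Kyoto Univ. 15 (1975), 573--605.

\bibitem[We]{We} M.~Wemyss, \emph{The $\mathrm{GL}(2,\mathbb{C})$ McKay correspondence}, Math. Ann. 350 (2011), 631--659.

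\end{thebibliography}

\end{document}
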